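\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
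\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ms}{ms}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\title[Equisingularity and cabling by averaging]{Equisingularity and cabling for lattice counts\\ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a plane branch $A\subseteq\F_q[[t]]$, consider the number of
$A$-submodules of $\F_q[[t]]^n$ that span it over $\F_q[[t]]$.
Oblomkov showed that, in any characteristic, this number is an integer
polynomial in $q$ depending only on $n$ and the multiplicity sequence,
and that its normalized limit obeys a cabling formula. We give a short
elementary proof of both theorems.

An average over a compact group shows that passing from a transform of
the branch back to the branch acts on Jordan types by a fixed linear
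map. Up to a twist, this map is an endomorphism of the classical Hall
algebra. It is therefore determined by its values on the generators,
and these are sums over Bruhat cells.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of Oblomkov's theorem \cite{O1} that the lattice
counts of a plane branch over $\F_q$ are integer polynomials in $q$
determined by the equisingularity class (Theorem~\ref{thm:A}). The same
argument gives his cabling formula and the resulting infinite product
(Theorems~\ref{thm:B} and~\ref{thm:C}).

We know of two earlier proofs of Theorem~\ref{thm:A}, both by Oblomkov.
The first uses the cocenter of the affine Hecke algebra \cite{O1}. The
second describes the geometry of all fibres of a saturation map
\cite{O2}. We use the same map, but we only have to compute its
simplest fibres. Section~\ref{sub:method} compares the three proofs.

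\subsection{Lattice counts}
Put $F=\F_q$, $Q=q^{-1}$, $O=F[[t]]$ and $\cK=F((t))$. A \emph{plane
branch} is a subring $A=F[[x,y]]$ of $O$, with $x,y\in tO$, whose
codimension $\delta_A$ is finite. Its \emph{multiplicity sequence}
$\ms(A)$ lists the multiplicities of $A$ and of its successive quadratic
transforms. Let $E_A(O^n)$ be the set of $A$-submodules $L\subseteq O^n$
with $OL=O^n$. It is finite, since $t^kO\subseteq A$ for some $k$ and
then $t^kO^n\subseteq L$. We write
\[
e_A(n)=Q^{n^2\delta_A}\,\#E_A(O^n),\qquad \cN_A=\lim_{n\to\infty}e_A(n).
\]
For the torus branch $F[[t^a,t^b]]$ the count, the normalized count and
the limit are denoted by $E_{a,b}(n)$, $e_{a,b}(n)$ and $\cN_{a,b}$, with
$e_{a,b}(0)=1$.

\subsection{Main results}
All statements hold in every characteristic.

\begin{theorem}[{\cite[Thm.~1.2]{O1}}]\label{thm:A}
For each multiplicity sequence $\underline m$ and each $n\ge1$ there is
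$P_{\underline m,n}\in\Z[X]$ such that $\#E_A(O^n)=P_{\underline m,n}(q)$
whenever $A$ is a plane branch over a finite field $\F_q$ with
$\ms(A)=\underline m$.
\end{theorem}
\noindent Theorem~\ref{thm:poly} proves this together with its
refinements by Jordan types and by chains of lattices.

Now let $\val x=Da$ and $\val y=Db$ with $a,b$ coprime, and fix integers
$A_0,B_0$ with $A_0a+B_0b=1$. Write $c$ for the constant term of
$y^a/x^b$, put $h=a+b-1$, and set
\begin{equation}\label{eq:data}
\varpi=x^{A_0}y^{B_0},\qquad\omega=c^{-1}y^a/x^b-1,\qquad
T=F[[\varpi,\omega]],\qquad S=F[[\varpi,\varpi^h\omega]].
\end{equation}
For $\Lambda\in E_T(O^n)$ let $\mu(\Lambda)$ be the Jordan type of
$\omega$ on $\Lambda/\varpi\Lambda$. Let $(u_\mu)$ be the standard basis
of the Hall algebra, and $a_\mu$ the order of the centralizer of a
nilpotent matrix of type $\mu$.

\begin{theorem}[{\cite[Thm.~1.3]{O1}}]\label{thm:B}
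The rings $T$ and $S$ are plane branches.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\varphi$ be the character of the Hall algebra with
$\varphi(u_{(1^j)})=q^{-ab\binom j2}E_{a,b}(j)/|\GL_j(F)|$, and put
$\Phi(\mu)=q^{ab\binom{|\mu|}2}a_\mu\varphi(u_\mu)$. Then
\[
\#E_A(O^n)=\sum_{\Lambda\in E_T(O^n)}\Phi(\mu(\Lambda)).
\]
\item The limits $\cN_A$, $\cN_{a,b}$, $\cN_S$ exist and are finite, and
$\cN_A=\cN_{a,b}^{\,D}\,\cN_S$.
\end{enumerate}
\end{theorem}

Iterating (ii) expresses $\cN_A$ through the torus products
\[
P_{a,b}(Q)=\prod_{j\ge1}(1-Q^j)^{-\rho_{a,b}(j)},\quad
\rho_{a,b}(j)=\min\{a,b,\operatorname{dist}(aj,(a+b)\Z)\}-1+\mathbf 1_{(a+b)\mid j}.
\]

\begin{theorem}[{\cite[Thms.~1.4 and~1.5(i)]{O1}}]\label{thm:C}
The sequence $\ms(A)$ determines a list $(a_i,b_i,D_i)_{1\le i\le g}$,
empty for $A=O$, with $2\le a_i<b_i$ coprime and $D_1>\dots>D_g=1$, such
that
\[
\cN_A=\prod_i\cN_{a_i,b_i}^{\,D_i}=\prod_iP_{a_i,b_i}(Q)^{D_i}.
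\]
Moreover, $Q^{n^2\delta_A}P_{\ms(A),n}(Q^{-1})$ is a polynomial in $Q$
congruent to the last product modulo $Q^{n+1}$. If $\ms(A)$ belongs to
the Puiseux characteristic $(\beta_0;\beta_1,\dots,\beta_g)$, then
$D_i=\gcd(\beta_0,\dots,\beta_i)$, $a_i=D_{i-1}/D_i$ and
$b_i=(\beta_0+\beta_i-D_{i-1})/D_i$, where $D_0=\beta_0$.
\end{theorem}

\subsection{Saturation}
Since $A\subseteq T$, there is a \emph{saturation map}
$E_A(O^n)\to E_T(O^n)$, $L\mapsto TL$. We prove
Theorem~\ref{thm:B}(i) by showing that the fibre over $\Lambda$ has
exactly $\Phi(\mu(\Lambda))$ elements. This is Conjecture~S of
\cite{O1}. That the size of the fibre depends only on $\mu(\Lambda)$
also follows from the description of the fibres in \cite[\S1.4]{O2}, and
we claim no priority for it.

\subsection{Method}\label{sub:method}
We record the Jordan types of $y$ on the spaces $L/xL$,
$L\in E_A(O^n)$, in one element $\bB(x,y;n)$ of the Hall algebra. There
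are three steps.
\begin{enumerate}
\item A random conjugate of $y$ behaves like a random operator with the
same leading term. Hence $\bB(x,y;n)=\Psi\,\bB(\varpi,\omega;n)$ for a
linear map $\Psi$ that depends only on $(a,b,q)$.
\item Applied to a reducible curve, this identity shows that $\Psi$ is
multiplicative up to a power of $q$.
\item On the generators $u_{(1^j)}$ the leading term of $y$ is a shift of
basis vectors, and each Bruhat cell contributes zero or a power of $q$.
\end{enumerate}
So the entries of $\Psi$ are rational functions of $q$ with monic
denominators. They count lattices, so they lie in $\Z[q]$, and
Theorem~\ref{thm:A} follows by induction.

\smallskip
\paragraph{\textbf{Relation with the work of Oblomkov.}}
In \cite{O1} the linear recursion comes from invariant distributions on
the affine Hecke algebra, through the reduction theory of He and Nie
\cite{HN}. Integrality comes from finite-type models and Dwork's
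theorem. We use none of these. We do take from \cite{O1} the transform
\eqref{eq:data}, the idea of testing the recursion on unions of torus
branches \cite[\S6]{O1}, and the comparison of $A$ with $S$ by a
triangular system with Gaussian weights \cite[\S\S7, 9]{O1}. There the
test on reducible curves identifies the scalar coefficients $\Phi$ after
polynomiality is known. Here it is applied to all of $\Psi$ and is the
source of polynomiality.

The paper \cite{O2} proves more than Theorem~\ref{thm:A}: an identity in
the Grothendieck ring which also retains the colength. We do not recover
that refinement. Its proof \cite[\S\S3--7]{O2} lifts graded chains to
chains of lattices, sorts the graded chains by the profile of a
generating subspace, relates them to graded Quot schemes, paves those
schemes by affine spaces, and converts profiles into invariant flags by
a recursion going back to Chen and Tseng \cite{CT}. The observation that
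generation makes the linearized lifting equations solvable is
\cite[Prop.~5.8]{O2}. Our Lemma~\ref{lem:span} is a form of it, with a
direct proof, and step~(1) is the counterpart of the lifting stage.
Steps~(2) and~(3) replace the other four stages.

\smallskip
\paragraph{\textbf{Other antecedents.}}
Solving the stability equations one degree at a time is the method of
Goresky, Kottwitz and MacPherson \cite[\S3]{GKM}. Recursions of this
shape for tame elements are due to Waldspurger \cite{Wal}, Tsai
\cite{Tsai}, and Kivinen and Tsai \cite{KT}. The last paper proves
polynomiality for tame branches in rank one, and its recursion is also
by ring homomorphisms. Lemma~\ref{lem:descent} is Harish-Chandra's
parabolic descent, written for lattices as in \cite{KL}. Step~(3) is a
variant of the cell decompositions for torus branches in \cite{LS,HJO}.

\subsection{External inputs and organization}
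Sections~\ref{sec:prelim}--\ref{sec:hall} prove Theorems~\ref{thm:A}
and~\ref{thm:B}(i). They rely on basic facts about quadratic transforms
and Haar measures, the Hall polynomials, and the Bruhat decomposition.
Section~\ref{sec:limit} proves Theorems~\ref{thm:B}(ii) and~\ref{thm:C}.
It quotes the evaluation of the torus counts from \cite{HJO,HLO}, on
which the product formula of \cite{O1} also rests. No result of
\cite{O1,O2} is assumed. We do not reprove the module-mass interpretation
of $\cN_A$ or the modularity of the explicit product
\cite[Thms.~1.1 and~1.5(ii)]{O1}, and neither is used.

\subsection{Conventions}
The conjugate of a partition $\lambda$ is $\lambda'$, dominance is written
$\trianglerighteq$, and $(Q;Q)_j=\prod_{i=1}^j(1-Q^i)$. A \emph{random}
element of a compact group, or of a coset of one, is distributed by the
Haar probability measure, and $\E$ denotes the mean. Random elements
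introduced separately are independent. For a lattice $L$ in a vector
space $V$ over $K=F((x))$, we put
$\End L=\{z\in\End_KV:zL\subseteq L\}$. We abbreviate
$\partial z=yz-zy$.

\section{Quadratic transforms and refined counts}\label{sec:prelim}

This section collects three classical tools: the Euclidean algorithm for
a branch, the Hall algebra, and the factorization of lattice counts over
the branches of a curve.

\subsection{Frames and their transforms}
A \emph{frame} of a plane branch $A$ is a pair $(x,y)$ in $tO$ with
$A=F[[x,y]]$ and $x\ne0$. Then $O$ is free of rank $\val x$ over
$F[[x]]$, and $A$ has the basis $y^i$, $0\le i<\val x$. If
$\val x\le\val y$, then $\mult A=\val x$, and the quadratic transform is
$A'=F[[x,y/x-c']]$, where $c'$ is the constant term of $y/x$. It does not
depend on the frame \cite{Ca}. Comparing the bases $y^i$ and $(y/x)^i$
gives $\delta_A-\delta_{A'}=\binom{\mult A}2$.

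For $y\ne0$ we use the notation \eqref{eq:data}, and call $(a,b)$ the
\emph{type} and $(\varpi,\omega)$ the \emph{transform} of the frame.
Replacing $(x,y)$ by $(c^{B_0}x,c^{-A_0}y)$ changes neither $\varpi$,
$\omega$ nor any count below, so we always assume $c=1$. Then
\begin{equation}\label{eq:xy}
\theta=1+\omega,\qquad x=\varpi^a\theta^{-B_0},\qquad
y=\varpi^b\theta^{A_0},\qquad y^a=x^b\theta .
\end{equation}
Define $\eu(1,1)=(1)$ and $\eu(a,b)=\eu(b,a)=(a,\eu(a,b-a))$ for $a<b$.
By induction, the entries of $\eu(a,b)$ have sum $h$ and their squares
have sum $ab$.

\begin{lemma}\label{lem:euclid}
The ring $T$ is a plane branch, $\val\varpi=D$, and
\[
\ms(A)=(D\cdot\eu(a,b),\ms(T)),\qquad\delta_A-\delta_T=\tfrac12(abD^2-hD).
\]
The ring $S$ is a plane branch with frame $(\varpi,\varpi^h\theta)$,
which has type $(1,h)$ and transform $(\varpi,\omega)$.
\end{lemma}
\begin{proof}
While the two generators have different valuations, a quadratic
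transform divides one by the other. This runs the Euclidean algorithm on
$(Da,Db)$, and the generators remain monomials in $x,y$ whose exponent
vectors form a basis of $\Z^2$. When both have valuation $D$, they must
therefore be $\varpi\theta^k$ and $\varpi\theta^{k\pm1}$. One more
quadratic transform gives $F[[\varpi\theta^k,\theta^{\pm1}-1]]=T$. This
proves the first formula, and summing $\binom{Dm}2$ over $m$ in $\eu(a,b)$
gives the second. Finally, $S\supseteq\varpi^{hD}T$ has finite
codimension, and its transform is computed with $(A_0,B_0)=(1,0)$.
\end{proof}

\subsection{The Hall algebra}
Let $\cH$ be the Hall algebra over $\Q$ of nilpotent operators on
finite-dimensional $F$-spaces. Thus
$u_\mu u_\nu=\sum_\lambda g^\lambda_{\mu\nu}u_\lambda$, where
$g^\lambda_{\mu\nu}$ counts the invariant subspaces of type $\nu$ and
cotype $\mu$ for an operator of type $\lambda$. We need the following
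facts from \cite[Ch.~II, \S\S1, 2, 4]{Mac}.
\begin{enumerate}[label=(H\arabic*)]
\item The algebra $\cH$ is commutative, each $g^\lambda_{\mu\nu}$ is an
integer polynomial in $q$, and
$a_\mu=\prod_iq^{(\mu_i')^2}(Q;Q)_{\mu'_i-\mu'_{i+1}}$.
\item For a partition $\lambda$, the coefficient $f_\lambda(\mu)$ of
$u_\mu$ in $\prod_iu_{(1^{\lambda_i})}$ counts the flags
$W^0\supset\dots\supset W^l=0$ in the space $W^0$ of an operator $z$ of
type $\mu$, with $\dim W^{i-1}/W^i=\lambda_i$ and $zW^{i-1}\subseteq W^i$.
It vanishes unless $\mu'\trianglerighteq\lambda$, and
$f_\lambda(\lambda')=1$.
\end{enumerate}
In particular, the matrix $(f_\lambda(\mu))$ is invertible over $\Z[q]$,
and the $u_{(1^j)}$ freely generate $\cH$.

We work in the basis $[\mu]=a_\mu u_\mu$. For matrices $z_\mu,z_\nu$ of
types $\mu,\nu$ and a random block $Y$,
\begin{equation}\label{eq:product}
[\mu][\nu]=\E_Y\Bigl[\text{type of }
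\begin{pmatrix}z_\nu&Y\\0&z_\mu\end{pmatrix}\Bigr].
\end{equation}
This is Riedtmann's formula \cite{Ri}. To check it, let $p$ be the
probability of type $\lambda\vdash N$, and count the operators of type
$\lambda$ on $F^N$ together with an invariant subspace of type $\nu$ and
cotype $\mu$. Choosing the operator first gives
$|\GL_N(F)|\,g^\lambda_{\mu\nu}/a_\lambda$. Choosing the subspace first
gives $|\GL_N(F)|\,p/(a_\mu a_\nu)$. By \eqref{eq:product}, the linear
form $\varepsilon$ with $\varepsilon[\mu]=1$ for all $\mu$ is a character
of $\cH$.

\subsection{Refined counts and several branches}
For an $F[[x]]$-lattice $L$ and a $K$-linear operator $z$, put
$J(z,L)=[\nu]$ if $z$ preserves $L$ and is nilpotent of type $\nu$ on
$L/xL$. Put $J(z,L)=0$ otherwise. Note that $J(z,L)$ depends only on $z$
modulo $x\End L$.

Given frames $(x_i,y_i)$ and ranks $n_i\ge1$ for $1\le i\le r$, let $x$
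and $y$ act on $V=\bigoplus V_i$, $V_i=\cK^{n_i}$, through $x_i$ and
$y_i$. Call a lattice $L\subset V$ \emph{normalized} if
$O\pr_i(L)=O^{n_i}$ for all $i$, and set
\[
\bB(x,y;\bn)=\sum_{L\text{ normalized}}J(y,L).
\]
For $r=1$ the nonzero terms are indexed by $E_A(O^n)$, so
$\varepsilon\bB(x,y;n)=\#E_A(O^n)$. If $\val x=1$, then $A=O$ and
$\bB(x,y;n)=[1^n]$.

\begin{lemma}\label{lem:descent}
Suppose that the minimal polynomials $\chi_i\in K[Y]$ of $y$ on the $V_i$
are distinct, and let $\iota_{ij}$ be the $x$-adic order of the resultant
$\Res(\chi_i,\chi_j)$. Then $\bB(x,y;\bn)$ is a finite sum, and
\[
\bB(x,y;\bn)=q^{\sum_{i<j}n_in_j\iota_{ij}}\prod_i\bB(x_i,y_i;n_i).
\]
\end{lemma}
\begin{proof}
Let $L_i$ be the image of $L\cap(V_1\oplus\dots\oplus V_i)$ in $V_i$. We
first show that we may sum instead over the $L$ with $OL_i=O^{n_i}$ for
all $i$. The group $Z=\prod\GL_{n_i}(\cK)$ commutes with $x$ and $y$; put
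$Z_0=\prod\GL_{n_i}(O)$. Both $L\mapsto(O\pr_iL)_i$ and
$L\mapsto(OL_i)_i$ are $Z$-equivariant maps to $Z/Z_0$. For either map,
the fibre over the base point meets an orbit $ZL$ in one $Z_0$-orbit.
Its size is $\vol(Z_0)/\vol(Z_L)$, where $Z_L$ is the stabilizer, and
$\vol(Z_L)$ is constant on $ZL$ because $Z$ is unimodular. So the two
sums agree.

Now put $V'=V_1\oplus\dots\oplus V_{r-1}$. If $L$ is $y$-stable, so are
$L'=L\cap V'$ and $L_r$. Fix these two lattices and put
$H=\Hom_{F[[x]]}(L_r,L')$. The lattices giving rise to them are
$(1+C)(L'\oplus L_r)$, with $C\in\Hom_K(V_r,V')/H$, and
$(1+C)^{-1}y(1+C)=y+\partial C$. The map $\partial$ on $\Hom_K(V_r,V')$
preserves $H$ and has determinant
$\pm\prod_{i<r}\Res(\chi_i,\chi_r)^{n_in_r}\ne0$. By \eqref{eq:product},
these lattices contribute
\[
\sum_{Y\in H/\partial H}J(y+Y,L'\oplus L_r)
=|H/\partial H|\;\E_{Y\in H}J(y+Y,L'\oplus L_r)
=|H/\partial H|\,J(y,L')J(y,L_r).
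\]
Since $|H/\partial H|=q^{\sum_{i<r}n_in_r\iota_{ir}}$, induction on $r$
completes the proof.
\end{proof}

\section{The fibres of the saturation map}\label{sec:fibre}

We show that the refined count of a saturation fibre depends only on a
Jordan type. The leading term of $y$ is determined by that type, and
averaging over a compact group removes the dependence on all higher
terms.

Fix $a,b,A_0,B_0$. Let $\Lambda$ be a free $F[[\varpi]]$-module of rank
$N$, with an endomorphism $\omega$ that is nilpotent of type $\mu$ on
$W=\Lambda/\varpi\Lambda$. Define commuting automorphisms $\theta,x,y$ of
$V=\Lambda[\varpi^{-1}]$ by \eqref{eq:xy}. They shift the filtration
$(\varpi^d\Lambda)$ by $0$, $a$ and $b$, so $V$ has dimension $aN$ over
$K=F((x))$. Let $\cL$ be the set of $F[[x]]$-lattices $L\subseteq\Lambda$
whose image $\bar L$ in $W$ satisfies $\sum_{i\ge0}\theta^i\bar L=W$. By
Nakayama's lemma, this says that $L$ generates $\Lambda$ over
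$F[[\varpi]][\omega]$.

\begin{theorem}\label{thm:fibre}
The sum $\sum_{L\in\cL}J(y,L)$ has finitely many nonzero terms and
depends only on $a$, $b$, $q$ and $\mu$.
\end{theorem}
\noindent We denote this sum by $\Psi[\mu]$, put $\Psi(1)=1$, and extend
$\Psi$ linearly to $\cH$.

\begin{corollary}\label{cor:transfer}
Let $(x_i,y_i)$ be frames of type $(a,b)$ with transforms
$(\varpi_i,\omega_i)$. If $\bB(\varpi,\omega;\bn)$ is a finite sum, as it
is for a single frame, then $\bB(x,y;\bn)=\Psi\,\bB(\varpi,\omega;\bn)$.
\end{corollary}
\begin{proof}
Group the lattices $L$ according to $\Lambda=F[[\varpi]][\omega]L$, which
is normalized exactly when $L$ is, and apply Theorem~\ref{thm:fibre} to
each $\Lambda$.
\end{proof}

\subsection{Coordinates}
Lift $W$ to an $F$-subspace of $\Lambda$. Each $d\in\Z$ is uniquely
$ia+jb$ with $i\in\Z$ and $0\le j<a$, and for $w\in W$ we write
$ws^d=x^iy^jw$. Since $x^iy^j$ shifts the filtration by $d$, this
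identifies
\[
V=W((s)),\qquad\varpi^d\Lambda=s^dW[[s]],\qquad x=s^a.
\]
Let $\fg_k$ consist of the $z\in\End_KV$ with
$z\varpi^d\Lambda\subseteq\varpi^{d+k}\Lambda$ for all $d$. A class in
$\fg_k/\fg_{k+1}$ is a family of $a$ \emph{blocks} in $\End W$, where the
block with index $d\in\Z/a$ is the induced map $Ws^{d-k}\to Ws^d$. Because
$y^a=x^b\theta$, we have
\begin{equation}\label{eq:lead}
y\in\fg_b\text{ has block }\theta|_W\text{ at }d=0,\text{ and block }1\text{ at every }d\ne0.
\end{equation}

\subsection{Averaging}
\begin{lemma}\label{lem:span}
For $L\in\cL$ and $k\ge1$ we have
$\fg_k=\partial\fg_{k-b}+(\fg_k\cap x\End L)+\fg_{k+1}$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the image of the right side in $\fg_k/\fg_{k+1}$. Given
$\phi\in\Hom(W,\bar L)$, lift it to $\tilde\phi\colon W\to L$. Define a
$K$-linear map $z$ by $z(ws^{a-k})=x\tilde\phi(w)$, and by $z=0$ on $Ws^d$
for $d\not\equiv-k$ modulo $a$. Then $z\in\fg_k$, and
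$z\Lambda\subseteq xL$ because $a-k<a$. So $\Sigma$ contains
$\Hom(W,\bar L)$, placed in block $0$.

Since $yzy^{-1}-z=\partial(zy^{-1})$ for all $z\in\fg_k$, the space
$\Sigma$ is stable under conjugation by $y$. It is therefore stable under
conjugation by $\theta=y^ax^{-b}$, and contains
$\sum_i\Hom(W,\theta^i\bar L)=\End W$ in block $0$. Conjugation by $y$
carries block $d$ onto block $d+b$, so $\Sigma$ contains every block.
\end{proof}

\begin{proposition}\label{prop:average}
Let $L\in\cL$ and $\fh=\fg_{b+1}\cap x\End L$, and let $u$ be a random
element of the compact group $U=1+\fg_1$. Then $u^{-1}yu$ is uniformly
distributed in $(y+\fg_{b+1})/\fh$.
\end{proposition}
\begin{proof}
We have $u^{-1}yu\in y+\fg_{b+1}$. We show by induction on $k\ge b+1$ that
it is uniform modulo $\fh+\fg_k$, the case $k=b+1$ being trivial. This
suffices, as $\fg_k\subseteq\fh$ for large $k$. For random
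$z\in\fg_{k-b}$, the element $u(1+z)$ has the same distribution as $u$,
and
\[
(1+z)^{-1}u^{-1}yu(1+z)\equiv u^{-1}yu+\partial z\pmod{\fg_{k+1}}.
\]
By Lemma~\ref{lem:span}, $\partial z$ is uniform in
$(\fh+\fg_k)/(\fh+\fg_{k+1})$. It is independent of $u$, so uniformity
modulo $\fh+\fg_k$ implies uniformity modulo $\fh+\fg_{k+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibre}}
Let $L\in\cL$ be $y$-stable and let $d\ge abN$. The monomials $x^iy^j$
with $i,j\ge0$ and $ia+jb=d$ include $\varpi^d\theta^k$ for $N$
consecutive values of $k$. As $\sum_{k=0}^{N-1}\theta^k\bar L=W$, we get
$\varpi^d\Lambda\subseteq L+\varpi^{d+1}\Lambda$. Hence
$L\supseteq\varpi^{abN}\Lambda$, and there are finitely many such $L$.

The group $U$ permutes $\cL$, and $J(y,uL)=J(u^{-1}yu,L)$. All
coefficients being nonnegative, we may interchange sums and means, and
Proposition~\ref{prop:average} gives
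\[
\sum_{L\in\cL}J(y,L)=\sum_{L\in\cL}\E_{u\in U}\,J(u^{-1}yu,L)
=\sum_{L\in\cL}\E_{z\in y+\fg_{b+1}}\,J(z,L).
\]
In our coordinates the operator $x$, the set $\cL$ and, by
\eqref{eq:lead}, the coset $y+\fg_{b+1}$ are defined in terms of $a$, $b$
and the pair $(W,\theta|_W)$. This pair is determined up to isomorphism
by $q$ and $\mu$.\qed

\section{The transfer map and the Hall algebra}\label{sec:hall}

We compute $\Psi$ on products and on the generators $[1^N]$. Together
these two computations show that its entries are integer polynomials,
and Theorems~\ref{thm:A} and~\ref{thm:B}(i) follow.

\subsection{Multiplicativity}
\begin{proposition}\label{prop:mult}
For all $n_1,\dots,n_r\ge1$ we have
\[
\Psi\Bigl(\prod_i[1^{n_i}]\Bigr)=q^{ab\sum_{i<j}n_in_j}\prod_i\Psi[1^{n_i}].
\]
\end{proposition}
\begin{proof}
Solve $\omega_i=t^{ai}(1+\omega_i)^{-iB_0}$ in $tO$ by iteration, put
$\varpi_i=t$, and define $x_i,y_i$ by \eqref{eq:xy}. Then $(x_i,y_i)$ is
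a frame of type $(a,b)$ with transform $(t,\omega_i)$, and
$\omega_i=x_i^{\,i}$. We have $\bB(t,\omega_i;n_i)=[1^{n_i}]$, so
$\bB(x_i,y_i;n_i)=\Psi[1^{n_i}]$ by Corollary~\ref{cor:transfer}.

Let $i<j$. For the frames $(t,\omega_i)$ the minimal polynomials are
$Y-\omega_i$, and $\iota_{ij}=ai$. For the frames $(x_i,y_i)$ they are
$Y^a-x^b-x^{b+i}$, and $\iota_{ij}=a(b+i)$. Now apply
Lemma~\ref{lem:descent} to both sides of
$\bB(x,y;\bn)=\Psi\,\bB(\varpi,\omega;\bn)$, and cancel
$q^{\sum_{i<j}n_in_jai}$.
\end{proof}

\subsection{The generators}
\begin{proposition}\label{prop:scalar}
The coefficients of $\Psi[1^N]$ in the basis $([\nu])$ are Laurent
polynomials in $q$ over $\Z$, depending only on $a$, $b$, $N$ and $\nu$.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{sec:fibre} with $\theta|_W=1$. Then
$y\in s^b+\fg_{b+1}$, and $\cL$ consists of the lattices
$L\subseteq\Lambda$ with $\bar L=W$. For $\lambda\vdash aN$ consider the
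chains
\[
L^0\supset L^1\supset\dots\supset L^l=xL^0,\qquad L^0\in\cL,\qquad
\dim L^{i-1}/L^i=\lambda_i .
\]
Say that $z$ \emph{lowers} a chain if $zL^{i-1}\subseteq L^i$ for all $i$.
This depends only on $z$ modulo $x\End L^0$. If
$\Psi[1^N]=\sum\psi_\nu[\nu]$, then $y$ lowers exactly
$\sum_\nu f_\lambda(\nu)\psi_\nu$ chains. By (H2) it suffices to show that
this number is a Laurent polynomial over $\Z$.

\emph{Step 1. Cells.} Choose a basis $w_1,\dots,w_N$ of $W$, and order the
vectors $w_is^d$ first by $d$ and then by $i$. Let $\fn$ consist of the
$K$-linear maps that send each of these vectors into the closed span of
the later ones. Then $I=1+\fn$ is the pro-unipotent radical of an Iwahori
subgroup, and it preserves $\cL$. We have $I=U\rtimes G^a$, where
$G\subseteq\GL(W)$ is the unitriangular group and $g=(g_d)_{d\in\Z/a}$
acts on $Ws^d$ by $g_d$.

By the Bruhat decomposition \cite{IM}, each $I$-orbit of chains contains
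exactly one \emph{coordinate chain} $M^\bullet$, whose members are closed
spans of some of the $w_is^d$. The stabilizer of $M^\bullet$ in $I$ is
defined by the vanishing of finitely many matrix entries, say $k$ of
them, so the orbit has $q^k$ elements. Hence $y$ lowers $q^kp$ chains in
the orbit, where $p$ is the probability that $g^{-1}u^{-1}yug$ lowers
$M^\bullet$, for random $u\in U$ and $g\in G^a$.

\emph{Step 2. The probability.} By Proposition~\ref{prop:average} for the
lattice $gM^0$, we may replace $g^{-1}u^{-1}yug$ by $g^{-1}s^bg+z$, with
$z\in\fg_{b+1}$ random. The operator $g^{-1}s^bg$ is homogeneous of degree
$b$ with blocks $g_d^{-1}g_{d-b}$. Those with $d=b,2b,\dots,(a-1)b$ are
independent random elements of $G$. The remaining block $d=0$ is
irrelevant: a homogeneous operator of degree $b$ supported in that block
maps $\Lambda$ into $xW[[x]]$, which lies in $xM^0$ because
$W\subseteq M^0$. We may therefore replace this block by one more random
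element of $G$.

Thus $p$ is the probability that a random element of $s^b+s^b\fn$ lowers
$M^\bullet$. Lowering a coordinate chain means that certain matrix
entries vanish. So $p=0$ unless $s^b$ lowers $M^\bullet$, and in that case
$p=q^{-k'}$, where $k'$ is the number of free entries required to vanish.
If $s^b$ lowers $M^\bullet$, then $M^0\supseteq W[[s^a,s^b]]$, so there
are finitely many such coordinate chains. Their list and the integers
$k,k'$ do not depend on $q$, and $y$ lowers $\sum q^{k-k'}$ chains.
\end{proof}

\subsection{Polynomiality and equisingular invariance}
\begin{proposition}\label{prop:integral}
The matrix entries of $\Psi$ in the basis $([\mu])$ are the values at $q$
of polynomials in $\Z[X]$ that do not depend on the field.
\end{proposition}
\begin{proof}
Let $R$ be the ring of fractions $f/g$ with $f,g\in\Z[X]$, where $g$ is a
product of factors $X$ and $X^i-1$. By (H1), $a_\mu$ is given by a unit of
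$R$. So the structure constants of the basis $([\mu])$ are given by
elements of $R$, and by (H2) so are the coefficients of $[\mu]$ as a
polynomial in the $[1^j]$. By Propositions~\ref{prop:mult}
and~\ref{prop:scalar}, each entry of $\Psi$ therefore equals $f(q)/g(q)$
for one element $f/g\in R$ and all prime powers $q$.

The entry counts lattices, so it is an integer. As $g$ is monic, we can
write $f=gP+f_1$ in $\Z[X]$ with $\deg f_1<\deg g$. Then $f_1(q)/g(q)$ is
an integer that tends to $0$ as $q\to\infty$, which forces $f_1=0$.
\end{proof}

\begin{theorem}\label{thm:poly}
For every frame $(x,y)$ of a plane branch $A$, the coefficient of $[\nu]$
in $\bB(x,y;n)$ is the value at $q$ of a polynomial in $\Z[X]$ determined
by $\nu$, $n$, $\val x$ and $\ms(A)$.
\end{theorem}
\begin{proof}
If $\val y>\val x$, replace $y$ by $x+y$, which does not change
$\bB(x,y;n)$. Now $\val y=\mult A$. So $\val x$ and $\ms(A)$ determine
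$(a,b,D)$, and by Lemma~\ref{lem:euclid} they determine $\ms(T)$. By
Corollary~\ref{cor:transfer} and Proposition~\ref{prop:integral}, it is
enough to prove the theorem for $(\varpi,\omega)$. If $A=O$, then $D=1$
and $\bB(\varpi,\omega;n)=[1^n]$. Otherwise $\delta_T<\delta_A$, and we
conclude by induction on $\delta_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take a frame with $\val x=\mult A$, and sum the coefficients in
Theorem~\ref{thm:poly}.
\end{proof}
\noindent The same conclusion holds for the number of chains of $A$-modules
from $L\in E_A(O^n)$ down to $xL$ with prescribed codimensions, because
the number of invariant flags in $L/xL$ is a sum of products of Hall
polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
The saturation fibre over $\Lambda$ has $\varepsilon\Psi[\mu(\Lambda)]$
elements by Theorem~\ref{thm:fibre}. By Proposition~\ref{prop:mult}, the
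linear form $[\mu]\mapsto q^{-ab\binom{|\mu|}2}\varepsilon\Psi[\mu]$ is
multiplicative on monomials in the $[1^j]$, so it is a character. The
frame $(t^a,t^b)$ has transform $(t,0)$, whence
$\varepsilon\Psi[1^j]=E_{a,b}(j)$. Since $a_{(1^j)}=|\GL_j(F)|$, this
character is $\varphi$, and $\varepsilon\Psi[\mu]=\Phi(\mu)$.
\end{proof}

\section{The limit and the cabling formula}\label{sec:limit}

We expand the refined count of $T$ in products of the generators. This
writes $e_A(n)$ and $e_S(n)$ as sums with the same weights, and dominated
convergence compares them. The argument is a shortened form of
\cite[\S7]{O1}.

\subsection{The normalized counts}
Let $\cP_n$ be the set of partitions of $Dn$ with at most $D$ parts. We
write $\lambda\in\cP_n$ as $(n+\alpha_1,\dots,n+\alpha_D)$, so that
$\sum\alpha_i=0$ and $\sum\lambda_i^2=Dn^2+\|\alpha\|^2$.

\begin{lemma}\label{lem:weights}
There are numbers $\gamma_\lambda$, $\lambda\in\cP_n$, with
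$|\gamma_\lambda|\le5^{D+D^3\|\alpha\|}e_T(n)$ and
\begin{equation}\label{eq:weights}
e_A(n)=\sum_{\lambda\in\cP_n}\gamma_\lambda\,Q^{h\|\alpha\|^2/2}\prod_{i=1}^De_{a,b}(\lambda_i),
\qquad
e_S(n)=\sum_{\lambda\in\cP_n}\gamma_\lambda\,Q^{h\|\alpha\|^2/2}.
\end{equation}
\end{lemma}
\begin{proof}
For $\lambda\in\cP_n$ write
$v_\lambda=\prod_i[1^{\lambda_i}]=\sum_\kappa\pi_{\lambda\kappa}[\kappa']$.
By \eqref{eq:product}, the $\pi_{\lambda\kappa}$ are nonnegative with
$\sum_\kappa\pi_{\lambda\kappa}=1$. By (H2), they vanish unless
$\kappa\trianglerighteq\lambda$, which implies $\kappa\in\cP_n$. By (H1)
and (H2),
\[
\pi_{\lambda\lambda}=\prod_{i=1}^D\frac{(Q;Q)_{\lambda_i}}{(Q;Q)_{\lambda_i-\lambda_{i+1}}}
\ge(Q;Q)_\infty^D\ge4^{-D}.
\]
Since $\dim T/\varpi T=D$, we have $\omega^D\in\varpi T$, so every
$\mu(\Lambda)'$ lies in $\cP_n$. We can therefore write
\[
Q^{n^2\delta_T}\,\bB(\varpi,\omega;n)=\sum_{\kappa\in\cP_n}p_\kappa[\kappa']
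=\sum_{\lambda\in\cP_n}\gamma_\lambda v_\lambda,\qquad
p_\kappa\ge0,\quad\sum_\kappa p_\kappa=e_T(n).
\]
Apply $\varepsilon\Psi$ and use Proposition~\ref{prop:mult}. By
Lemma~\ref{lem:euclid}, the torus branch has $\delta=(ab-h)/2$, and the
term $\gamma_\lambda\prod_ie_{a,b}(\lambda_i)$ enters $e_A(n)$ multiplied
by $q$ to the power
\[
ab\sum_{i<j}\lambda_i\lambda_j+\frac{ab-h}2\sum_i\lambda_i^2
-\frac{n^2(abD^2-hD)}2=-\frac h2\|\alpha\|^2 .
\]
This is the first formula. The second is the first for the frame
$(\varpi,\varpi^h\theta)$ of $S$, which has the same transform and the
same $h$, while $e_{1,h}=1$.

For the bound, put $\hgt(\lambda)=\sum_{k<D}(\alpha_1+\dots+\alpha_k)$.
This integer lies in $[0,D^2\|\alpha\|]$ and increases strictly with
dominance. Let $\sigma_k=e_T(n)+\sum_{\hgt(\lambda)<k}|\gamma_\lambda|$.
We have
\[
\pi_{\kappa\kappa}|\gamma_\kappa|\le
p_\kappa+\sum_{\hgt(\lambda)<\hgt(\kappa)}|\gamma_\lambda|\,\pi_{\lambda\kappa}.
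\]
Summing over the $\kappa$ of height $k$ gives
$\sigma_{k+1}-\sigma_k\le4^D\sigma_k$. Hence $\sigma_k\le5^{Dk}e_T(n)$,
and $|\gamma_\lambda|\le\sigma_{\hgt(\lambda)+1}$ gives the bound.
\end{proof}

The weights in \eqref{eq:weights} are thus at most $w(\alpha)e_T(n)$ in
absolute value, where $w(\alpha)=5^{D+D^3\|\alpha\|}2^{-\|\alpha\|^2/2}$
is summable over $\Z^D$ and independent of $n$ and $q$.

\begin{corollary}\label{cor:bounded}
The numbers $e_A(n)$ are bounded by a constant depending only on $\ms(A)$.
\end{corollary}
\begin{proof}
Choose a frame with $\val x=\val y=\mult A$. Then $(a,b)=(1,1)$, $T=A'$
and $e_{1,1}=1$, so $e_A(n)\le e_{A'}(n)\sum_\alpha w(\alpha)$. After
finitely many quadratic transforms we reach $O$, and $e_O(n)=1$.
\end{proof}

\subsection{Torus branches}
If $a=1$ or $b=1$, then $e_{a,b}(n)=1$. For the other torus branches we
quote the following result.

\begin{theorem}[{\cite[Cor.~3.2]{HJO}, \cite[Thm.~1.1 and Cor.~1.2]{HLO}}]\label{thm:torus}
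Let $2\le a<b$ be coprime. Let $C(Q)$ count by volume the cylindric
partitions of profile
$(\lfloor(i+1)b/a\rfloor-\lfloor ib/a\rfloor)_{0\le i<a}$, and let
$C_{\le n}(Q)$ count those with all entries at most $n$. Then
\[
e_{a,b}(n)=(Q;Q)_n\,C_{\le n}(Q),\qquad(Q;Q)_\infty\,C(Q)=P_{a,b}(Q).
\]
\end{theorem}
\noindent The series $C_{\le n}$ increases to $C$ and agrees with it through
degree $n$. So $e_{a,b}(n)$ converges to $\cN_{a,b}=P_{a,b}(Q)$, and
$e_{a,b}(n)\equiv P_{a,b}$ modulo $Q^{n+1}$ as power series. We use only
these two consequences.

\subsection{Proof of Theorems~\ref{thm:B}(ii) and~\ref{thm:C}}
\emph{Step 1. The limit.} By \eqref{eq:weights},
\begin{equation}\label{eq:difference}
e_A(n)-\cN_{a,b}^{\,D}\,e_S(n)=\sum_{\lambda\in\cP_n}\gamma_\lambda\,Q^{h\|\alpha\|^2/2}
\Bigl(\prod_{i=1}^De_{a,b}(n+\alpha_i)-\cN_{a,b}^{\,D}\Bigr).
\end{equation}
The bracket is bounded, and for fixed $\alpha$ it tends to $0$ as
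$n\to\infty$. By Corollary~\ref{cor:bounded} for $T$, the weights are
dominated by a constant multiple of $w(\alpha)$. So
\eqref{eq:difference} tends to $0$.

\emph{Step 2. Iteration.} Let $m=\mult A\ge2$, and take a frame with
$\val x=m$. As $A\ne F[[x]]$, subtracting a polynomial in $x$ from $y$
achieves $m\nmid\val y$. Then $2\le a<b$ and $\mult S=D<m$. By Step~1 and
induction on $m$, the sequence $e_A(n)$ has a finite limit for every
plane branch. Step~1 for an arbitrary frame now gives
Theorem~\ref{thm:B}(ii).

Define the list of $A$ to be the triple $(a,b,D)$ of the frame just
chosen, followed by the list of $S$. The product formula follows. By
Lemma~\ref{lem:euclid}, if $\ms(A)$ begins with exactly $k$ entries $m$
and continues with $m'$, then $\val y=km+m'$. Moreover, $\ms(S)$ arises
from $\ms(A)$ by replacing the initial block $D\cdot\eu(a,b)$ by $h$
entries $D$. So the list depends only on $\ms(A)$.

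\emph{Step 3. Puiseux data.} The multiplicity sequence that belongs to
$(\beta_0;\beta_1,\dots,\beta_g)$ is given by the Enriques formula. With
$D_i=\gcd(\beta_0,\dots,\beta_i)$, it is the block
$D_1\cdot\eu(\beta_0/D_1,\beta_1/D_1)$ followed by the blocks
$D_i\cdot\eu(D_{i-1}/D_i,(\beta_i-\beta_{i-1})/D_i)$, $i\ge2$. By Step~2
the first triple is $(\beta_0/D_1,\beta_1/D_1,D_1)$, and $\ms(S)$ belongs
to $(D_1;\beta_2',\dots,\beta_g')$ with $\beta'_i=\beta_i-\beta_1+hD_1$.
The successive greatest common divisors are again the $D_i$, and
$D_1+\beta'_i=\beta_0+\beta_i$. The stated formulas follow by induction
on $g$.

\emph{Step 4. The congruence.} Use the frame of Step~2. Extending the
field of constants changes neither the multiplicity sequences nor
$(a,b,D)$. By Theorem~\ref{thm:poly} and (H1), the $\gamma_\lambda$ are
rational functions of $Q$, so \eqref{eq:weights} is an identity of
rational functions. By Lemma~\ref{lem:weights} and
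Corollary~\ref{cor:bounded}, $e_A(n)$ and the $\gamma_\lambda$ stay bounded
under these extensions, so they have no pole at $Q=0$. In particular the
Laurent polynomial $e_A(n)$ is a polynomial in $Q$.

Read \eqref{eq:difference} in $\Q[[Q]]$, with $P_{a,b}$ in place of
$\cN_{a,b}$. The bracket is divisible by $Q^{n+1+\alpha_D}$, and
$h\|\alpha\|^2/2\ge|\alpha_D|$ because $h\ge2$. Hence
$e_A(n)\equiv P_{a,b}^{\,D}\,e_S(n)$ modulo $Q^{n+1}$, and induction on the
multiplicity completes the proof.\qed

\section{Examples}

Two small cases illustrate the computation of $\Psi$. Both use
$[1][1]=Q[1^2]+(1-Q)[2]$.

\subsection{The cusp}
For $(a,b)=(1,1)$ we have $\Psi[1^j]=[1^j]$ and $\Psi([1][1])=q[1][1]$, so
$\Psi[2]=[1^2]+q[2]$. The frame $(t^2,t^2+t^3)$ of the cusp $A$ has
transform $(t^2,t)$, and $\bB(t^2,t;1)=[2]$. The $q+1$ lattices counted by
$\Psi[2]$ are $O$ and the modules $(1+\xi t)A$, $\xi\in F$.

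\subsection{Two characteristic pairs}
For $(a,b)=(2,3)$ we have $E_{2,3}(1)=q+1$ and $E_{2,3}(2)=q^4+q^3+q^2+1$.
Proposition~\ref{prop:mult} gives
$QE_{2,3}(2)+(1-Q)\Phi((2))=q^6(q+1)^2$, so
\[
\Phi((2))=q^8+3q^7+4q^6+4q^5+4q^4+3q^3+2q^2+q+1.
\]
This is $\#E_A(O)$ for $\ms(A)=(4,2,2,1,\dots)$, in agreement with
\cite[\S10]{O1}.

\begin{thebibliography}{GKM}

\bibitem[Ca]{Ca} A. Campillo, \emph{Algebroid curves in positive characteristic}, Lecture Notes in Math. 813, Springer, 1980.

\bibitem[CT]{CT} E. Chen and D. Tseng, The splitting subspace conjecture, \emph{Finite Fields Appl.} 24 (2013), 15--28.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, Purity of equivalued affine Springer fibers, \emph{Represent. Theory} 10 (2006), 130--146.

\bibitem[HN]{HN} X. He and S. Nie, Minimal length elements of extended affine Weyl groups, \emph{Compos. Math.} 150 (2014), 1903--1927.

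\bibitem[HJO]{HJO} Y. Huang, R. Jiang and A. Oblomkov, Quot scheme of points on torus knot singularities, arXiv:2608.16086.

\bibitem[HLO]{HLO} Y. Huang, K. Lau and K. Ono, Rogers--Ramanujan identities from the geometry of $X^a=Y^b$, arXiv:2609.20567.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, On some Bruhat decomposition and the structure of the Hecke rings of $\mathfrak p$-adic Chevalley groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 25 (1965), 5--48.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Fixed point varieties on affine flag manifolds, \emph{Israel J. Math.} 62 (1988), 129--168.

\bibitem[KT]{KT} O. Kivinen and C.-C. Tsai, Shalika germs for tamely ramified elements in $\mathrm{GL}_n$, arXiv:2209.02509.

\bibitem[LS]{LS} G. Lusztig and J. M. Smelt, Fixed point varieties on the space of lattices, \emph{Bull. London Math. Soc.} 23 (1991), 213--218.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

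\bibitem[O1]{O1} A. Oblomkov, Cabling and equisingularity for lattice counts on plane curve singularities, arXiv:2611.39280.

\bibitem[O2]{O2} A. Oblomkov, Motivic polynomiality and elliptic Hall operators for plane branches, arXiv:2612.10126.

\bibitem[Ri]{Ri} C. Riedtmann, Lie algebras generated by indecomposables, \emph{J. Algebra} 170 (1994), 526--546.

\bibitem[Ts]{Tsai} C.-C. Tsai, Inductive structure of Shalika germs and affine Springer fibers, arXiv:1512.00445.

\bibitem[Wa]{Wal} J.-L. Waldspurger, Sur les int\'egrales orbitales tordues pour les groupes lin\'eaires: un lemme fondamental, \emph{Canad. J. Math.} 43 (1991), 852--896.

\end{thebibliography}
\end{document}
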